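# Magnetization curve and Haldane gap of an antiferromagnetic chain at large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the $T=0$ magnetization curve of the spin-$S$ Heisenberg chain to second order in $1/S$ and continue it down to the Haldane threshold with no adjustable parameter. Matching the low-field energy to the exact solution of the O(3) sigma model gives the Haldane gap $\Delta=(64\pi/e)\,JS^2e^{-\pi(S+1/2)}\,[1-0.206/S+\dots]$, with the correction known in closed form. This amplitude differs from the one conjectured from numerical data. The magnon velocity is found to second order as well. The formulas are compared with published results for $S\le4$.

## I. Introduction

In a strong field, a quasi one-dimensional antiferromagnet is magnetized like a set of independent chains. Zhitomirsky and Zaliznyak [1] showed this in the harmonic approximation and found the first $1/S$ correction to the chain magnetization. The next order was later calculated for the square lattice [2].

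The chain correction grows as $\ln H$ at low fields, where for integer $S$ the Haldane gap $\Delta$ [3] takes over. This region is described by the O(3) sigma model, whose magnetization is known exactly in terms of $\Delta$ and the magnon velocity $v$ [4–7]. These two parameters, however, have had to be taken from numerical work. The theory predicts $\Delta\simeq C_0JS^2e^{-\pi S}$, but to our knowledge $C_0$ has only been estimated by extrapolating numerical gaps [8–11]. Jolicoeur and Golinelli [11] conjectured $C_0=2e^2\approx14.78$ and left its derivation as an open problem.

Here we calculate the second-order term of the magnetization curve at all fields and use it to determine both parameters. The Hamiltonian is

$$
\hat{\cal H}=J\sum_n{\bf S}_n\cdot{\bf S}_{n+1}-H\sum_nS_n^z . \tag{1}
$$

Our $J$ is twice that of Ref. [1], so the saturation field is $H_s=4JS$. The results are the magnetization curve (13) and

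$$
\Delta=\frac{64\pi}{e}\,JS^2e^{-\pi(S+1/2)}\left[1-\left(\frac\pi3+\frac1{2\pi}-1\right)\frac1S+O(S^{-2})\right], \tag{2}
$$

$$
v=J\left[2S+1-\frac2\pi+\left(\frac12-\frac4{\pi^2}\right)\frac1S+O(S^{-2})\right]. \tag{3}
$$

Thus $C_0=64\pi e^{-1-\pi/2}\approx15.376$.

The idea of fixing a mass scale from the energy in a field is due to Hasenfratz, Maggiore and Niedermayer [4]. Hasenfratz applied it to the thermal correlation length of the square-lattice antiferromagnet [12]. For a chain, the velocity is needed to the same accuracy as the energy. We obtain it from the response to an imaginary twist, a probe previously related to correlation lengths in Ref. [13]. Infrared-finite spin-wave expansions for chains in zero field were studied in Ref. [14].

The derivation is an asymptotic expansion in the usual sense of spin-wave and effective field theory. Error terms indicate the first omitted order and are not rigorous bounds. Equations (2) and (3) also rely on Haldane's mapping and on the exact solution of the sigma model, both stated in Sec. IV.

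Section II treats the chain in a field and Sec. III the twisted chain. They are matched in Sec. IV, and Sec. V compares the results with numerical data. Below we put

$$J=1,\qquad \sigma=S+\tfrac12,\qquad g=1/(\pi\sigma).$$

## II. Chain in magnetic field

We use the Villain representation [15],

$$
S^z_n=\sigma u_n,\qquad S^+_n=(-1)^n\sigma\,e^{i\phi_n/2}\sqrt{1-u_n^2}\;e^{i\phi_n/2},\qquad[\phi_n,u_n]=i/\sigma . \tag{4}
$$

It reproduces the spin matrix elements because $S(S+1)-M(M+1)=\sigma^2-(M+\frac12)^2$. The Weyl symbol of $e^{i\phi/2}A(u)e^{i\phi/2}$ is exactly $e^{i\phi}A(u)$. The exchange energy is therefore the symmetrically ordered form of

$$
\sigma^2\sum_n\left[u_nu_{n+1}-\sqrt{(1-u_n^2)(1-u_{n+1}^2)}\,\cos\theta_n\right],\qquad\theta_n=\phi_{n+1}-\phi_n , \tag{5}
$$

with no further ordering corrections. The compactness of $\phi_n$ enters only through phase slips, which are exponentially small in $S$.

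We fix the magnetization per site, $m=\sigma u$, and write $u_n=u+r^2y_n$ with $r=\sqrt{1-u^2}$ and $\sum_ny_n=0$. Then

$$\sqrt{1-u_n^2}=r\left[1-uy_n-\tfrac12y_n^2-\tfrac12uy_n^3-\tfrac18(1+4u^2)y_n^4+\dots\right].$$

The linear terms sum to zero. With $y=y_n$, $y'=y_{n+1}$ and $\lambda=1-2u^2$, each bond contributes $\sigma^2(2u^2-1)+\sigma^2r^2(h_2+h_3+h_4+\dots)$, where

$$
\begin{aligned}
h_2&=\tfrac12(y^2+y'^2+\theta^2)+\lambda yy',\\
h_3&=\tfrac12u\,(y+y')\left[(y-y')^2-\theta^2\right],\\
h_4&=\tfrac18(y^2-y'^2)^2+\tfrac12u^2(y-y')(y^3-y'^3)+\tfrac14\theta^2(2u^2yy'-y^2-y'^2)-\tfrac1{24}\theta^4 .
\end{aligned}\tag{6}
$$

Since $[\phi_n,y_n]=i/(\sigma r^2)$, rescaling both fields to a unit commutator gives the energy per site as

$$
E(m)=\sigma^2(2u^2-1)+\sigma\varepsilon_1(u)+\varepsilon_2(u)+O(\sigma^{-1}),\qquad\varepsilon_2=\frac{E_4+E_3}{1-u^2}. \tag{7}
$$

Here $\varepsilon_1$ is the zero-point energy of $h_2$, $E_4=\langle h_4\rangle$, and $E_3$ is the second-order shift due to $h_3$.

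Label the magnons by $q=k/2\in(0,\pi)$, and put $s=\sin q$, $c=\cos q$. Diagonalizing $h_2$ gives

$$
\omega_q=4ws,\qquad w=\sqrt{u^2+\lambda c^2},\qquad Y_q^2=\frac{s}{2w}. \tag{8}
$$

The coefficients of $N^{-1/2}e^{-2iqn}a_q^\dagger$ in $y_n$ and $\phi_n$ are $Y_q$ and $-i(w/s)Y_q$. Up to the common phase $e^{-iq(2n+1)}$, the bond variables $y+y'$, $y-y'$ and $\theta$ then have creation amplitudes $2cY_q$, $2isY_q$ and $-2wY_q$.

The Gaussian averages are

$$
P=\langle y^2\rangle=\frac\ell\pi,\qquad T=\langle\theta^2\rangle=\frac2\pi(r+u^2\ell),\qquad R=\langle(y+y')^2\rangle=\frac{2}{\pi\lambda}(r-u^2\ell), \tag{9}
$$

where

$$
\ell=\int_0^1\frac{dz}{\sqrt{u^2+\lambda z^2}}=
\begin{cases}\lambda^{-1/2}\,{\rm arsinh}(\sqrt\lambda/u),&\lambda>0,\\ |\lambda|^{-1/2}\arcsin(\sqrt{|\lambda|}/u),&\lambda<0 .\end{cases}
$$

They obey $T=\lambda R+4u^2P$, and $\varepsilon_1=T$. Symmetrized $y$–$\theta$ contractions vanish, so Wick's theorem gives

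$$
\begin{aligned}
E_4&=\left(\tfrac18R+\tfrac32u^2P\right)(4P-R)+\tfrac12T\left[u^2(\tfrac12R-P)-P\right]-\tfrac18T^2\\
&=-\tfrac18(R^2+T^2)+u^2\left[4P^2-\tfrac12P(R+T)+\tfrac14RT\right].
\end{aligned}\tag{10}
$$

Contractions inside $h_3$ leave a term proportional to $\sum_ny_n=0$. Only three-magnon states therefore contribute to $E_3$. Momentum conservation requires $q_1+q_2+q_3=\pi$ or $2\pi$. The two cases contribute equally, so we take the $q_i$ to be the angles of a triangle and double the result.

Up to an overall sign, the creation amplitude is $8uN^{-1/2}Y_1Y_2Y_3\,G$, with

$$
G=\sum_{\rm cyc}c_1(s_2s_3+w_2w_3)=1+C+\sum_{\rm cyc}c_1w_2w_3,\qquad C=c_1c_2c_3 . \tag{11}
$$

We divide its square by $-3!\,(\omega_1+\omega_2+\omega_3)$ and integrate with the measure $2\,dq_1dq_2/\pi^2$. This gives

$$
E_3=-\frac{2u^2}{3\pi^2}\,I,\qquad I=\int_{q_1+q_2<\pi}dq_1dq_2\;WG^2,\qquad W=\frac{s_1s_2s_3}{w_1w_2w_3\sum_iw_is_i}. \tag{12}
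$$

For $0<u<1$ the integrand is bounded. The energy is thus infrared finite, although the chain has no long-range order.

Inverting $H=dE/dm$ at fixed $h=H/H_s\in(0,1)$, we obtain the magnetization curve

$$
\begin{gathered}
m=Sh+m_1(h)+\frac{m_2(h)}{S}+O(S^{-2}),\\
m_1=-\tfrac14\varepsilon_1'(h)=-\left.\frac{ur\,(r\ell-1)}{\pi\lambda}\right|_{u=h},\qquad
m_2=\left(m_1-\frac h2\right)m_1'-\tfrac14\varepsilon_2'(h).
\end{gathered}\tag{13}
$$

The first two terms of $m$ are Eq. (13) of Ref. [1]. The third is given explicitly by (7), (10) and (12).

We next need the limit $u\to0$, including the nonlogarithmic terms. With $L=\ln(2/u)$ we have $\ell=L+O(u^2L)$, and to order $u^2$

$$
\begin{gathered}
T=\frac2\pi\left[1+u^2(L-\tfrac12)\right],\qquad R=\frac2\pi\left[1+u^2(\tfrac32-L)\right],\\
E_4=-\frac1{\pi^2}+\frac{u^2}{\pi^2}(4L^2-2L).
\end{gathered}\tag{14}
$$

At $u=0$ the integrand $f=WG^2$ is singular on the lines $q_i=\pi/2$. These meet in pairs at three points on the boundary of the integration domain. We subtract

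$$
f_0=\frac12\sum_{\rm cyc}\frac{s_1s_2}{w_1w_2},\qquad\int f_0=3\ell^2 . \tag{15}
$$

The integral follows because, by the symmetry $q\to\pi-q$, each term integrates to half of its integral over the square $(0,\pi)^2$. To evaluate $\int(f-f_0)$, we set $\delta=L^{-2}$ and cut out a patch around each meeting point.

*Inside the patches.* One patch is $a=\pi/2-q_1<\delta$, $b=\pi/2-q_2<\delta$, with $q_3=a+b>0$. In it,

$$f=\frac{a+b}{w_1w_2(w_1+w_2+a+b)},\qquad f_0=\frac1{2w_1w_2},$$

with $w_1^2=u^2+a^2$ and $w_2^2=u^2+b^2$. The relative errors are $O(\delta^2)$, and their integral $O(\delta^2L^2)$ tends to zero.

The substitution $a=u\sinh t_1$, $b=u\sinh t_2$ gives

$$(f-f_0)\,da\,db=-\tfrac12e^{-t_1-t_2}dt_1dt_2 .$$

The range is $t_1+t_2>0$ and $t_{1,2}<\ln(2\delta/u)$. Each patch therefore contributes $\frac12-\ln(2\delta/u)+o(1)$.

*Outside the patches.* Here at most one $c_i$ is small. At $u=c_1=0$, both $w_1f$ and $w_1f_0$ equal $1/(2c_2c_3)$, so the line singularities cancel. Hence $f-f_0$ is bounded by a power of $1/\delta$, and setting $u=0$ changes its integral only by $u$ times a power of $L$.

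At $u=0$ we have $w_i=|c_i|$. The domain splits into acute triangles and three regions of obtuse triangles, each of the four having area $\pi^2/8$. Elementary trigonometry gives

$$
\begin{aligned}
\text{acute:}\quad&W=\frac1{2C},&&G=1+4C,&&f-f_0=\tfrac72+8C;\\
q_1>\tfrac\pi2:\quad&W=\frac{s_2s_3}{2|c_1|c_2^2c_3^2},&&G=1,&&f-f_0=\tfrac12-\tan q_2\tan q_3-\frac1{2c_2^2c_3^2}.
\end{aligned}\tag{16}
$$

Using $4C=-1-\sum_i\cos2q_i$, the acute region has $\int C=\frac38-\frac{\pi^2}{32}$. Its contribution is $3+3\pi^2/16$.

In an obtuse region $q_2+q_3<\pi/2$, and

$$\int\tan q_2\tan q_3=-\int_0^1\frac{x\ln x}{1-x^2}\,dx=\frac{\pi^2}{24}.$$

In the variables $\tan q_2$ and $\tan q_3$, the integral of $1/(c_2^2c_3^2)$ is the area under a unit hyperbola, cut off at $\cot\delta$ on both axes. It equals $1-2\ln\delta+o(1)$. Each obtuse region thus contributes $\pi^2/48-\frac12+\ln\delta$.

The cutoff cancels in the sum, leaving

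$$
I=3L^2-3L+3+\frac{\pi^2}4+o(1). \tag{17}
$$

Equations (7), (12), (14) and (17) give $E_0\equiv E(0)=-(\sigma-1/\pi)^2+O(\sigma^{-1})$ and

$$
E(m)-E_0=2m^2\left[1+g\left(L-\tfrac12\right)+g^2\left(L^2-\tfrac32-\tfrac{\pi^2}{12}\right)+O(g^3)\right]. \tag{18}
$$

Let $L_H=\ln(8\sigma/H)$. The minimum of $E-Hm$ lies at $m=\frac14H[1-g(L_H-1)+\dots]$, and its value is

$$
F(H)=E_0-\frac{H^2}8\left[1-g\left(L_H-\tfrac12\right)+g^2\left(\tfrac52+\tfrac{\pi^2}{12}-2L_H\right)+O(g^3)\right]. \tag{19}
$$

## III. Imaginary twist

Now set $H=m=0$ and multiply $S_n^+S_{n+1}^-$ by $e^{\eta}$ and $S_n^-S_{n+1}^+$ by $e^{-\eta}$. After the sublattice rotation the off-diagonal matrix elements remain nonpositive, so the ground-state energy $\tilde E(\eta)$ is real by the Perron–Frobenius theorem.

In (5), $\cos\theta_n$ becomes $\cos(\theta_n+i\eta)$. We expand in $y_n=u_n$ and factor out $\sigma^2\cosh\eta$. The linear term, proportional to $\sum_n\theta_n$, vanishes. The quadratic term is $h_2$ with $\lambda=1/\cosh\eta$.

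We can therefore reuse (8) and (9), provided $u$ is now defined by

$$
1-2u^2=1/\cosh\eta,\qquad u\simeq\eta/2,\qquad L\simeq\ln(4/\eta). \tag{20}
$$

The quartic term is $h_4$ without its explicit $u^2$ terms, and the cubic term is

$$
\tilde h_3=-\tfrac i2\tanh\eta\;\theta\left(y^2+y'^2+\tfrac13\theta^2\right). \tag{21}
$$

The energy per site is $\tilde E=\cosh\eta\,[-\sigma^2+\sigma T+\tilde E_4+\tilde E_3+\dots]$. The quartic part is

$$
\tilde E_4=-\tfrac18(R^2+T^2)+u^2(PR-2P^2)=-\frac1{\pi^2}-\frac{u^2}{\pi^2}(2L^2-2L+1)+o(u^2). \tag{22}
$$

Contractions inside $\tilde h_3$ again give only $\sum_n\theta_n=0$. The operator $y^2+y'^2$ creates magnons 2 and 3 with the factor $2\cos(q_2+q_3)=-2c_1$. The three-magnon amplitude is then $4i\tanh\eta\,N^{-1/2}Y_1Y_2Y_3\tilde G$ up to a sign. Because $\tilde h_3$ is anti-Hermitian, its second-order shift is positive:

$$
\tilde E_3=\frac{\tanh^2\eta}{6\pi^2}\,\tilde I,\qquad\tilde I=\int dq_1dq_2\,W\tilde G^2,\qquad\tilde G=\sum_iw_ic_i-2w_1w_2w_3 . \tag{23}
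$$

Both $G$ and $\tilde G$ equal one on the singular lines at $u=0$, and both are $1+O(\delta^2)$ in the patches. Hence $\tilde I-I$ can be evaluated at $u=0$.

There the identity $\sum_ic_i^2+2C=1$ gives $\tilde G=1-4C$ for acute triangles and $\tilde G=1-2c_1^2$ for $q_1>\pi/2$. By (16), $W(\tilde G^2-G^2)=-8$ in the acute region. Adding the obtuse regions, we find $\tilde I-I\to-\pi^2-6K$, where

$$K=\int_{q_2+q_3<\pi/2}dq_2dq_3\;s_2s_3\,(c_2c_3-s_2s_3)(\tan q_2+\tan q_3)^2 .$$

By symmetry the last factor may be replaced by $2\tan q_2(\tan q_2+\tan q_3)$. Integrating over $q_3$, with $s=s_2$, $c=c_2$ and $p=\pi/2-q_2$, gives

$$
\begin{aligned}
K&=\int_0^{\pi/2}dq_2\left[ps^2-\frac{s^4}{c^2}(p-sc)+\frac{2s^3}{c}\ln s+s^3c\right]\\
&=\left(\frac{\pi^2}{16}-\frac14\right)-\left(2-\frac{3\pi^2}{16}\right)-\left(\frac{\pi^2}{12}-\frac12\right)+\frac14=\frac{\pi^2}6-\frac32 .
\end{aligned}\tag{24}
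$$

Thus $\tilde I=3L^2-3L+12-7\pi^2/4+o(1)$. Since $\tanh^2\eta\simeq4u^2$, the logarithms cancel between $\tilde E_4$ and $\tilde E_3$:

$$\tilde E_4+\tilde E_3=-\frac1{\pi^2}+\frac{u^2}{\pi^2}\left(7-\frac{7\pi^2}{6}\right)+o(u^2).$$

Including the factor $\cosh\eta\simeq1+2u^2$, we arrive at

$$
\tilde E(\eta)=E_0-\frac{\sigma^2\eta^2}2\left[1-g\left(L+\tfrac32\right)+g^2\left(\tfrac{7\pi^2}{12}-\tfrac52\right)+O(g^3)\right]. \tag{25}
$$

## IV. Haldane regime

We use two established results. The first is Haldane's mapping [3]: at energies far below $JS$, the chain is described by a unit vector $\bf n$ with the action

$$
\frac1{2g_0}\int d\tau\,dx\left[\frac1v(\partial_\tau{\bf n}+iH\hat{\bf z}\times{\bf n})^2+v\,(\partial_x{\bf n}+i\eta\,\hat{\bf z}\times{\bf n})^2\right]. \tag{26}
$$

There is also a topological term with angle $2\pi S$, which does not affect perturbation theory.

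The field and the twist couple to the conserved spin density and current. Spin-rotation symmetry therefore fixes their appearance in (26). Lattice effects renormalize $g_0$ and $v$, and otherwise give relative corrections of order $(H/S)^2$ or $\eta^2$, up to logarithms. We do not need to know $g_0$.

Exchanging $x$ and $v\tau$ exchanges $H$ and $v\eta$. Both energies are thus given by a single function $\Phi$:

$$
F(H)-E_0=-\frac{H^2}{4\pi v}\,\Phi\!\left(\frac H\Delta\right),\qquad\tilde E(\eta)-E_0=-\frac{v\eta^2}{4\pi}\,\Phi\!\left(\frac{v\eta}\Delta\right). \tag{27}
$$

The second result is the exact solution of the O(3) model [4–6]. In terms of the physical gap $\Delta$, its energy for $vm\gg\Delta$ is [6]

$$
E(m)-E_0=\pi vm^2\left[\alpha+\tfrac12\alpha^2+\tfrac12\alpha^3+O(\alpha^4)\right],\qquad\frac1\alpha=\ln\frac{16\pi vm}{e\Delta}. \tag{28}
$$

Differentiation gives $H=2\pi vm\alpha\,[1+O(\alpha^3)]$, and hence

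$$
\Phi=\frac1\alpha-\frac12-\frac\alpha2+O(\alpha^2),\qquad\frac1\alpha+\ln\alpha=\ln\frac{8H}{e\Delta}. \tag{29}
$$

At large $S$ there is a window $1\ll L\ll\pi S$ in which (19), (25) and (29) all apply. We compare them there order by order in $g$.

Write $v=2\sigma(1+v_1g+v_2g^2+\dots)$. By (27), $F(v\eta)=\tilde E(\eta)$. At $H=v\eta$ we have $L_H=L-v_1g+O(g^2)$, so (19) and (25) require

$$
\begin{aligned}
&\left[1+2v_1g+(v_1^2+2v_2)g^2\right]\left[1-g\left(L-\tfrac12\right)+g^2\left(v_1+\tfrac52+\tfrac{\pi^2}{12}-2L\right)\right]\\
&\qquad=1-g\left(L+\tfrac32\right)+g^2\left(\tfrac{7\pi^2}{12}-\tfrac52\right)+O(g^3).
\end{aligned}
$$

The logarithms cancel at both orders, and

$$
v_1=-1,\qquad v_2=\frac{\pi^2}4-2 . \tag{30}
$$

This is Eq. (3).

Substituting (25) and (30) into (27) gives

$$
\Phi=\frac1g-L-\frac12+g\left(\frac{\pi^2}3-1-L\right)+O(g^2). \tag{31}
$$

Comparison with (29) then yields

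$$\frac1\alpha=\frac1g-L+g\left(\frac{\pi^2}3-\frac12-L\right)+O(g^2),\qquad\ln\alpha=\ln g+gL+O(g^2).$$

The sum of these two expressions must equal $\ln(8v\eta/e\Delta)$. Since $L=\ln(4/\eta)$, the twist drops out. What remains is the correlation length:

$$
\xi=\frac v\Delta=\frac{e}{32\pi\sigma}\exp\left[\pi\sigma+\frac{\pi^2/3-1/2}{\pi\sigma}+O(\sigma^{-2})\right]. \tag{32}
$$

Using $v=2\sigma(1-g+\dots)$, we find

$$\Delta=\frac{64\pi}{e}\,\sigma^2e^{-\pi\sigma}\left[1-g\left(\frac{\pi^2}3+\frac12\right)+O(g^2)\right].$$

Expanding $\sigma^2=S^2(1+1/S+\dots)$ gives Eq. (2).

The low-field magnetization for integer $S$ is now completely specified. It vanishes for $H<\Delta$. For $\Delta<H\ll H_s$ it follows from the known Bethe ansatz equations [4,7], with $B$ as a parameter:

$$
\begin{gathered}
\chi(\beta)-\int_{-B}^B\frac{\chi(\beta')\,d\beta'}{(\beta-\beta')^2+\pi^2}=\Delta\cosh\beta,\qquad m=\int_{-B}^B\frac{\chi\,d\beta}{2\pi v},\\
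E-E_0=\Delta\int_{-B}^B\frac{\chi\cosh\beta\,d\beta}{2\pi v},\qquad H=\frac{dE}{dm}.
\end{gathered}\tag{33}
$$

Here $\Delta$ and $v$ are given by (2) and (3). The curve starts as $m=\sqrt{2\Delta(H-\Delta)}/(\pi v)$. It becomes $m=H/(2\pi v\alpha)$ for $H\gg\Delta$, and it joins (13) in the matching window. For half-integer $S$ the part $H\gg\Delta$ is unchanged, but $\Delta$ is then only a crossover scale.

## V. Discussion

The calculation passes three checks.

1. The value of $E_0$ and the coefficient $v_1$ agree with the known zero-field spin-wave results [16].
2. At $u=1$ the two contributions to $\varepsilon_2$ must cancel, since (7) divides their sum by $1-u^2$. There $P=\frac12$ and $R=T=1$, so $E_4=\frac12$. Also $w_i=s_i$ and $G=\sum_is_i^2$, so $I=3\pi^2/4$ and $E_3=-\frac12$.
3. The logarithms cancel in (30) and (32). This was not imposed on the lattice calculation, which therefore reproduces both universal coefficients of the sigma-model beta function.

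The table compares our formulas with the quantum Monte Carlo results of Refs. [8,9], in units of $J$. The numerical velocity is taken to be $\xi\Delta$.

| $S$ | $\Delta$, numerical | $\Delta$, Eq. (2) | $\Delta$, conjecture [11] | $\xi\Delta$, numerical | $v$, Eq. (3) |
|---|---|---|---|---|---|
| 1 | 0.41048 | 0.527 | 0.639 | 2.469 | 2.458 |
| 2 | 0.08916 | 0.1030 | 0.1104 | 4.413 | 4.411 |
| 3 | 0.01002(3) | 0.01040 | 0.01073 | 6.38(2) | 6.395 |
| 4 | $7.99(5)\times10^{-4}$ | $8.14\times10^{-4}$ | $8.25\times10^{-4}$ | 8.31(8) | 8.387 |

The velocity agrees to within 1% for every $S$. The gap formula deviates by about 28%, 16%, 4% and 2%. Multiplied by $S^2$, these deviations lie between about 0.3 and 0.6, which is consistent with an omitted $S^{-2}$ term.

Equation (2) is closer to the data than the conjectured leading term at each spin. The data alone cannot distinguish amplitudes that differ by 4%, because the $1/S$ correction is still 5% at $S=4$. That correction is negative, which explains why the extrapolation of Ref. [11] falls below $C_0$.

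The expansion (13) is not uniform near saturation. For $H_s-H\lesssim J/S$ the magnons form a strongly interacting dilute gas, and the known square-root law [17] applies, as discussed in Ref. [1]. We have not included interchain exchange or anisotropy. For coupled chains, our curve applies at fields large enough for these to be neglected.

## VI. Conclusions

We have added the next order in $1/S$ to the universal magnetization curve of Ref. [1] and connected this curve to the Haldane threshold. Its low-field limit, together with the response to an imaginary twist, fixes both parameters of the sigma model in terms of $J$ and $S$. This gives the large-$S$ amplitude of the Haldane gap, $64\pi e^{-1-\pi/2}$ in place of the conjectured $2e^2$, and its first correction. The same matching gives the correlation length and the second-order magnon velocity.

## References

1. M. E. Zhitomirsky and I. A. Zaliznyak, Phys. Rev. B **53**, 3428 (1996); cond-mat/9511106.
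2. M. E. Zhitomirsky and T. Nikuni, Phys. Rev. B **57**, 5013 (1998).
3. F. D. M. Haldane, Phys. Lett. A **93**, 464 (1983); Phys. Rev. Lett. **50**, 1153 (1983).
4. P. Hasenfratz, M. Maggiore and F. Niedermayer, Phys. Lett. B **245**, 522 (1990), building on P. B. Wiegmann, Phys. Lett. B **152**, 209 (1985).
5. Z. Bajnok, J. Balog, B. Basso, G. P. Korchemsky and L. Palla, Nucl. Phys. B **811**, 438 (2009).
6. D. Volin, Phys. Rev. D **81**, 105008 (2010); arXiv:0904.2744.
7. R. M. Konik and P. Fendley, Phys. Rev. B **66**, 144416 (2002).
8. S. Todo and K. Kato, Phys. Rev. Lett. **87**, 047203 (2001).
9. S. Todo, H. Matsuo and H. Shitara, arXiv:1810.07485.
10. H. Nakano, N. Todoroki and T. Sakai, arXiv:1909.02178.
11. Th. Jolicoeur and O. Golinelli, arXiv:1906.12207.
12. P. Hasenfratz, Eur. Phys. J. B **13**, 11 (2000).
13. Y. Nakamura and N. Hatano, cond-mat/0606348.
14. S. Gozel, F. Mila and I. Affleck, Phys. Rev. Lett. **123**, 037202 (2019).
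15. J. Villain, J. Phys. (Paris) **35**, 27 (1974).
16. T. Oguchi, Phys. Rev. **117**, 117 (1960).
17. R. P. Hodgson and J. B. Parkinson, J. Phys. C **18**, 6385 (1985).
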